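\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\title{Decidability of Symbolic Systems by Counting Runs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\N}{\mathbb N}
\newcommand{\Aa}{\mathcal A}
\newcommand{\Bb}{\mathcal B}
\newcommand{\Ff}{\mathcal F}
\newcommand{\Ll}{\mathcal L}

\newtheorem{defi}{Definition}
\newtheorem{prop}{Proposition}
\newtheorem{lemm}{Lemma}
\newtheorem{coro}{Corollary}

\begin{document}

\begin{abstract}
The computational power of a symbolic dynamical system can be measured by the
difficulty of checking its trajectories against an automaton. Delvenne,
K\r{u}rka and Blondel proved that a system that is universal in this sense is
not minimal, is not equicontinuous and does not have the shadowing property,
although it may be chaotic.

We give a short, self-contained proof of this result in its full form, including
the decision procedures for Muller automata. One counting argument settles the
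minimal and equicontinuous cases together. It applies to every system whose
limit set is a union of minimal subsystems, whether finitely many or not.
\end{abstract}

\maketitle

\section{Introduction}

The halting problem is a question about trajectories: does a machine, started in
a given configuration, ever enter a given state? Such questions can be put to
any dynamical system, and it is natural to regard the system as a computer when
they are hard to answer.

Delvenne, K\r{u}rka and Blondel \cite{DKB} made this precise for effective
symbolic systems. An automaton watches the system through a finite clopen
partition, and one asks whether it accepts some trajectory. The system is
\emph{decidable} if an algorithm answers this question for Muller automata, and
\emph{universal} if the question is r.e.-complete for finite automata. Their main
result relates these notions to the dynamics, as follows.
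\begin{itemize}
\item A system is decidable if it is minimal. More generally, it is decidable if
its nonempty subsystems have nonempty interior, or if its limit set is a finite
union of minimal subsystems.
\item An equicontinuous system is decidable.
\item The effective shadowing property implies decidability, and the shadowing
property rules out universality.
\item Some chaotic system on the Cantor space is universal.
\end{itemize}
Later, Salo \cite{Salo} found universal systems with finitely many minimal
subsystems, and Kari, Salo and T\"orm\"a \cite{KST} found a chaotic universal
cellular automaton.

Most of the work lies in the first item. The proof in \cite{DKB} couples the
system to the automaton and studies the topology of the coupled system: its
minimal subsystems, their interiors, its limit set and its basins. A parallel
line of research treats automata that read a single almost periodic word. It
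starts with Semenov \cite{Sem}, and has used nested occurrences of factors
\cite{MSU}, reduction to reversible automata \cite{Pri}, and most recently the
Krohn--Rhodes theorem \cite{BGKPV} and state elimination in automata labelled by
regular expressions \cite{LB}.

In this paper we prove all four items without any of these constructions. The
hypotheses of the first two items all say that a backward orbit must come close
to its own endpoint. A count of states then shows that an automaton watching
such a system cannot wait long before it enters a state for the first time.
Using this fact twice, we read the Muller condition off a prefix of computable
length. We also shorten the proof of the third item, and obtain the fourth from
a gap shift. No result of the papers above is used in the proofs.

Sections \ref{sec:sys} and \ref{sec:aut} fix the definitions. Section
\ref{sec:suff} contains the counting argument and its applications to minimality
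and equicontinuity, followed by shadowing. The chaotic system is built in
Section \ref{sec:chaos}. Section \ref{sec:disc} compares the proofs with earlier
ones and says which ideas are borrowed.

\section{Effective symbolic systems}\label{sec:sys}

The definitions in this section and the next are those of \cite{DKB}.

\begin{defi}
An \emph{effective symbolic system}, or simply a \emph{system}, is a continuous
map $f:X\to X$ of a nonempty compact metric space with a basis of clopen sets,
together with a list $P_0,P_1,\ldots$ of the clopen sets, without repetition, on
which intersection, complement and $f^{-1}$ are computable.
\end{defi}

Since the list has no repetition, emptiness and inclusion of clopen sets are
decidable. As in \cite{DKB}, we take the metric to be an ultrametric for which
the partition $\Bb_k$ into open balls of radius $2^{-k}$ is computable from $k$.
One such metric is $d(x,y)=2^{-n}$, where $P_n$ is the first set of the list that
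contains exactly one of $x$ and $y$.

A \emph{subsystem} is a closed set $Y$ with $f(Y)\subseteq Y$. It is
\emph{minimal} if it is nonempty and contains no smaller nonempty subsystem. The
\emph{limit set} of $f$ is $\bigcap_{n\ge0}f^n(X)$.

Let $\Aa$ be a finite partition of $X$ into clopen cells, and write $\Aa(x)$ for
the cell that contains $x$. The \emph{itinerary} of $x$ is the infinite word
$\Aa(x)\Aa(f(x))\Aa(f^2(x))\ldots$ over the alphabet $\Aa$. The itineraries form
the \emph{induced subshift} $\Sigma(\Aa)$, and their finite prefixes form the
\emph{induced language} $\Ll(\Aa)$. The points whose itinerary begins with
$a_0\ldots a_{n-1}$ form the clopen set $\bigcap_{i<n}f^{-i}(a_i)$. Hence, given
$\Aa$ and $n$, we can list the words of length $n$ in $\Ll(\Aa)$.

\section{Automata, decidability and universality}\label{sec:aut}

Let $Q$ be a finite set of states and $\Delta:Q\times\Aa\to Q$ a transition
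function, extended to finite words as usual. A \emph{run} on a finite or
infinite word $(a_i)$ is a sequence of states with $q_{i+1}=\Delta(q_i,a_i)$. We
allow runs to start in any state.

A \emph{finite automaton} consists of $\Delta$, an initial state and a set of
final states. It accepts a finite word if the run from the initial state ends in
a final state. A \emph{Muller automaton} has a family $\Ff$ of subsets of $Q$ in
place of the final states. It accepts an infinite word if the set of states that
occur infinitely often in the run from the initial state belongs to $\Ff$.

\begin{defi}
A system is \emph{decidable} if an algorithm, given $\Aa$ and a Muller
automaton, determines whether the automaton accepts a word of $\Sigma(\Aa)$. It
is \emph{universal} if it is r.e.-complete, under many-one reductions, to
determine whether a given finite automaton accepts a word of $\Ll(\Aa)$, for a
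given $\Aa$.
\end{defi}

The second problem is always recursively enumerable, since we can list
$\Ll(\Aa)$. It reduces to the first: make the final states absorbing, and let
$\Ff$ consist of their singletons. So a decidable system is not universal.

\section{Sufficient conditions for decidability}\label{sec:suff}

A \emph{backward orbit} is a sequence $(x_i)_{i\le0}$ with $f(x_i)=x_{i+1}$ for
all $i<0$.

\begin{defi}
A system is \emph{backward recurrent} if, for every backward orbit, every
neighborhood of $x_0$ contains some $x_i$ with $i<0$.
\end{defi}

We show that this property implies decidability, and then check it under each of
the hypotheses on minimality and equicontinuity. The following lemma is the key
step.

\begin{lemm}\label{lem:count}
Suppose that every finite suffix of the word $\ldots a_{-2}a_{-1}$ occurs again
further to the left. Then in every run $\ldots q_{-1}q_0$ on this word, the state
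$q_0$ also occurs at a negative time.
\end{lemm}

\begin{proof}
Suppose that it does not. For a finite word $w$, let $S(w)$ be the set of last
states of those runs on $w$ that never visit $q_0$. Choose a suffix $w$ for which
$|S(w)|$ is smallest. By hypothesis there is a suffix $wu$ with $u$ nonempty.

Put $p=q_{-|u|}$. The given run reads the earlier copy of $w$ without visiting
$q_0$, so $p\in S(w)$. But $\Delta(p,u)=q_0$, so a run on $wu$ that avoids $q_0$
cannot be in state $p$ after reading $w$. Therefore
\[
S(wu)\subseteq\{\Delta(s,u):\ s\in S(w),\ s\ne p\},
\]
and $|S(wu)|<|S(w)|$, a contradiction.
\end{proof}

\begin{lemm}\label{lem:bound}
Let $f$ be backward recurrent. From $\Aa$ and $\Delta$ we can compute $N\ge1$
such that every run on every itinerary satisfies
\[
q_t\in\{q_{t-N},\ldots,q_{t-1}\}\quad\text{for all }t\ge N.
\]
\end{lemm}

\begin{proof}
A tail of an itinerary is an itinerary, and runs may start anywhere, so it is
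enough to have this for $t=N$. That is a finite test on the words of length $N$
in $\Ll(\Aa)$. We try $N=1,2,\ldots$, and must show that some $N$ passes.

If none does, then for every $N$ the conditions
\[
f(x_i)=x_{i+1},\qquad \Delta(q_i,\Aa(x_i))=q_{i+1},\qquad q_i\ne q_0
\]
can be satisfied for $-N\le i<0$. These conditions are closed and $X\times Q$ is
compact, so one sequence $(x_i,q_i)_{i\le0}$ satisfies them for all $i<0$. Put
$a_i=\Aa(x_i)$. The points whose itinerary begins with $a_{-k}\ldots a_{-1}$ form
a neighborhood of $x_{-k}$. By backward recurrence, applied to
$(x_i)_{i\le-k}$, this neighborhood contains some $x_i$ with $i<-k$. Thus every
suffix of $\ldots a_{-2}a_{-1}$ occurs again, and the run $(q_i)$ contradicts
Lemma \ref{lem:count}.
\end{proof}

\begin{prop}\label{prop:main}
Every backward recurrent system is decidable.
\end{prop}

\begin{proof}
Given $\Aa$ and a Muller automaton, compute $N$ by Lemma \ref{lem:bound}. For
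the run $(q_t)$ on the itinerary of a point $x$, consider the windows
$s_t=(q_t,\ldots,q_{t+N-1})$, and let $W_t$ be the set of states in $s_t$. Since
$q_{t+N}\in W_t$, we have
\[
W_0\supseteq W_1\supseteq W_2\supseteq\cdots.
\]
The eventual value of this chain is the set of states that occur infinitely
often.

The windows themselves form a run, on the itinerary of $f^{N-1}(x)$, of the
transition function
\[
\Delta'((p_1,\ldots,p_N),a)=(p_2,\ldots,p_N,\Delta(p_N,a))
\]
on $Q^N$. Let $M$ be the number that Lemma \ref{lem:bound} computes for
$\Delta'$; it does not depend on $x$. From time $M$ on, each window repeats an
earlier one, so every window is among $s_0,\ldots,s_{M-1}$. Hence the eventual
value of the chain is $W_M$.

The itinerary is therefore accepted exactly when $W_M\in\Ff$. This depends only
on its first $M+N$ letters, so we can test it on the finitely many words of that
length in $\Ll(\Aa)$.
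\end{proof}

\subsection{Minimality}

The cluster points of a backward orbit, as $i\to-\infty$, form a nonempty closed
set $Y$. It is a subsystem, because $x_{i_k}\to y$ implies
$x_{i_k+1}\to f(y)$. To prove backward recurrence it is enough to show that
$x_0\in Y$. In a minimal system this is clear, since $Y=X$. The two
generalizations are hardly longer.

\begin{prop}\label{prop:interior}
If every nonempty subsystem has nonempty interior, then the system is decidable.
\end{prop}

\begin{proof}
The interior of $Y$ contains a cluster point, hence some $x_i$. Then
$x_0=f^{|i|}(x_i)\in Y$, and Proposition \ref{prop:main} applies.
\end{proof}

\begin{prop}\label{prop:limit}
If the limit set is a union of minimal subsystems, then the system is decidable.
\end{prop}

\begin{proof}
Each $x_i$ lies in the limit set, hence in a minimal subsystem, which must also
contain $x_0$. Minimal subsystems that meet are equal, so a single one, $Z$,
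contains the whole backward orbit. Then $Y\subseteq Z$, so $Y=Z\ni x_0$, and
Proposition \ref{prop:main} applies.
\end{proof}

\subsection{Equicontinuity}

A point $y$ is \emph{sensitive} unless, for every $\epsilon>0$, there is
$\delta>0$ such that $d(y,z)<\delta$ implies $d(f^t(y),f^t(z))<\epsilon$ for all
$t\ge0$. The system is \emph{equicontinuous} if such a $\delta$ always exists and
can be chosen independently of $y$.

\begin{prop}\label{prop:equi}
A system with no sensitive point, and in particular an equicontinuous system, is
decidable.
\end{prop}

\begin{proof}
Let $y$ be a cluster point of a backward orbit. Given $\epsilon$, take $\delta$
as above and choose $i<j\le0$ with $x_i$ and $x_j$ within $\delta$ of $y$.
Applying $f^{|j|}$ gives $d(x_{i-j},x_0)<2\epsilon$. So the system is backward
recurrent, and Proposition \ref{prop:main} applies.
\end{proof}

\subsection{Shadowing property}

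A \emph{$\delta$-pseudo-orbit} is a sequence $(x_n)_{n\ge0}$ with
$d(f(x_n),x_{n+1})<\delta$ for all $n$. It is \emph{$\epsilon$-shadowed} if some
point $x$ satisfies $d(f^n(x),x_n)<\epsilon$ for all $n$. The \emph{shadowing
property} says that for each $\epsilon>0$ there is $\delta>0$ such that all
$\delta$-pseudo-orbits are $\epsilon$-shadowed. It is \emph{effective} if a
rational $\delta$ can be computed from a rational $\epsilon$.

Given $\Aa$, search for a $j$ such that $\Bb_j$ refines $\Aa$. For $k\ge j$, let
$G_k$ be the graph on $\Bb_k$ with an edge $B\to C$ whenever
$B\cap f^{-1}(C)\ne\emptyset$. Label each vertex by the cell of $\Aa$ that
contains it. This graph is computable, each vertex has a successor, and every
itinerary is the label of a path.

\begin{lemm}\label{lem:graph}
If all $2^{-k}$-pseudo-orbits are $2^{-j}$-shadowed, then every infinite path of
$G_k$ is labelled by an itinerary.
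\end{lemm}

\begin{proof}
Along a path $B_0B_1\ldots$, pick $x_n\in B_n\cap f^{-1}(B_{n+1})$. This is a
$2^{-k}$-pseudo-orbit. If $x$ shadows it within $2^{-j}$, then $f^n(x)$ and $x_n$
lie in the same cell of $\Bb_j$, hence of $\Aa$.
\end{proof}

Whether an automaton accepts the label of some path in a finite graph is
decidable, by the usual product construction. Join $(B,q)$ to
$(C,\Delta(q,a))$ when $B\to C$ is an edge and $B$ has label $a$, and start from
the pairs whose state is initial. For a finite automaton, ask whether a final
state is reachable. For a Muller automaton, ask whether there is a reachable set
of vertices that is the vertex set of a closed walk of positive length and whose
projection on $Q$ belongs to $\Ff$.

\begin{prop}\label{prop:shadow}
The effective shadowing property implies decidability. The shadowing property
implies that the problem for finite automata is decidable, so that the system is
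not universal.
\end{prop}

\begin{proof}
In the effective case, compute a $k$ as in Lemma \ref{lem:graph} and run the test
for Muller automata on $G_k$.

In the general case, go through $k=j,j+1,\ldots$. Answer yes if the finite
automaton accepts a word of $\Ll(\Aa)$ of length at most $k$. Answer no if it
accepts the label of no finite path of $G_k$. Either answer is correct when it is
given. If the true answer is yes, an accepted word is eventually found. If it is
no, the search stops at the latest at a $k$ as in Lemma \ref{lem:graph}.
\end{proof}

The product test also covers the \emph{effectively regular} systems of
\cite{DKB}, those for which a finite automaton recognizing $\Ll(\Aa)$ is
computable from $\Aa$. Indeed, by compactness, $\Sigma(\Aa)$ is then the set of
words on which this automaton stays in final states.

\begin{coro}
A universal system has a proper nonempty subsystem and a sensitive point, and it
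does not have the shadowing property.
\end{coro}

\section{A universal chaotic system}\label{sec:chaos}

Call a system \emph{chaotic}, following \cite{Dev}, if it is infinite, its
periodic points are dense, and for any two nonempty open sets some orbit leads
from the first to the second.

\begin{prop}\label{prop:chaos}
Some effective system on $\{0,1\}^\N$ is both chaotic and universal.
\end{prop}

\begin{proof}
Fix a machine whose halting set $K\subseteq\N$ is r.e.-complete, and let
\[
H=\{2^n(2t+1):\ \text{the machine halts on input $n$ within $t$ steps}\}.
\]
This set is infinite and decidable. Let $X\subseteq\{0,1\}^\N$ be the subshift in
which the words $10^m1$ with $m\notin H$ are forbidden. A finite word without
forbidden factor can be continued by $0^\omega$, so these words form the language
$L$ of $X$. Thus $L$ is decidable, and the shift $\sigma$ on $X$ is an effective
system. Write $[u]$ for the set of sequences that begin with $u$.

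The partition into $[0]$ and $[1]$ induces the language $L$. We have $n\in K$ if
and only if $L$ meets the regular language
\[
\{10^m1:\ m\equiv 2^n \pmod{2^{n+1}}\}.
\]
Hence the system is universal.

The space $X$ is infinite. Since $H$ is infinite, any word of $L$ can be extended
on both sides to a concatenation of blocks $0^m1$ with $m\in H$. Extend $u,v\in L$
in this way to $u',v'$. Then $(u'v')^\omega$ is a periodic point of $X$ whose
orbit visits both $[u]$ and $[v]$. Hence the system is chaotic.

It remains to move it to $\{0,1\}^\N$. Say that $u$ \emph{branches} if $u0$ and
$u1$ are both in $L$. A word of $L$ can always be followed by $0$, and $H$ is
infinite, so every $x\in X$ has infinitely many branching prefixes. Let $h(x)$ be
the sequence of the letters that follow them. Then $h:X\to\{0,1\}^\N$ is a
bijection, and both $h$ and $h^{-1}$ send cylinders to cylinders computably. So
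$h\sigma h^{-1}$ is effective, chaotic and universal.
\end{proof}

\section{Discussion of the proofs}\label{sec:disc}

\subsection{Clopen basins}

The criterion used in \cite{DKB} is that, for every automaton, the coupled system
on $X\times Q$ has clopen basins. This means that the points that eventually
enter a given clopen set $V$ form a clopen set. Verifying the criterion for a
finite union of minimal subsystems takes several steps. One bounds the number of
minimal subsystems of the coupled system, finds interior points in them by
Baire's theorem, shows that they fill the limit set, and deduces that basins are
clopen. Equicontinuity is carried over to the coupled system by a separate
argument.

Lemma \ref{lem:count} replaces all of this, because it lets us test the
hypothesis on $f$ alone. In fact Proposition \ref{prop:main} contains the
criterion. If the basin of a clopen neighborhood $V$ of $x_0$ is closed, then by
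compactness all its points enter $V$ before some time $m$; applied to $x_{-m}$,
this gives backward recurrence. Our two uses of Lemma \ref{lem:bound} correspond
to the two basin operations by which \cite{DKB} expresses `infinitely often'. The
link between recurrence and unions of minimal sets in dimension zero is known
from the work of Auslander, Glasner and Weiss \cite{AGW} on group actions.

\subsection{Almost periodic words}

That a computable window reveals the states visited infinitely often is the form
taken by Semenov's theorem for a single word \cite{Sem}; see \cite{BKV} for such
a statement. Lemma \ref{lem:bound} has a counterpart for a single almost periodic
word in the bounded runs theorem of Lehr and Bruse \cite{LB}. Lemma
\ref{lem:count} is related to the preservation of recurrence by transducers
\cite{BGKPV}, and its pigeonhole principle is the one behind the arguments of
\cite{MSU,Pri,LB}. Those arguments build a tower of nested occurrences. We choose
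instead one word of smallest rank, a device borrowed from the theory of codes and
automata \cite{BDPRR}, and so a single repetition is enough. No recoding or
decomposition of the automaton is needed, and no bound on return times is
tracked. The price is that $N$ is found by search, whereas \cite{Pri} gives
explicit bounds.

\subsection{Shadowing and chaos}

Here the gain is smaller. Lemma \ref{lem:graph} is the standard argument, found
in \cite{DKB} and, for cellular automata, in \cite{Kur}. The change is that we
use it for both halves of Proposition \ref{prop:shadow}, so there is no need to
lift the shadowing property to the coupled system.

The chaotic example of \cite{DKB} is already short, and the idea of writing
halting times into forbidden words comes from there. Ours is a gap shift
\cite{LM}, which needs no separator symbol to be chaotic. Reading a halting
problem from times modulo an integer goes back to Salo's modular halting problem
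\cite{Salo}.

\section{Conclusions}

The decidability of minimal and of equicontinuous systems has one source: on a
recurrent past, the current state of an automaton is never new. This recovers the
results of \cite{DKB} on such systems, and removes the finiteness assumption on
the number of minimal subsystems in the limit set.

Backward recurrence is also the exact limit of the method. If a backward orbit
meets a clopen set $V$ only at time $0$, then Lemma \ref{lem:bound} fails for the
automaton that remembers whether the last point was in $V$. This happens in the
full shift, which is nevertheless decidable by Proposition \ref{prop:shadow}. It
would be interesting to find a natural dynamical condition that implies
decidability and includes both backward recurrence and effective shadowing.

\begin{thebibliography}{99}

\bibitem{AGW}
J.~Auslander, E.~Glasner, and B.~Weiss.
On recurrence in zero dimensional flows.
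\emph{Forum Mathematicum}, 19(1):107--114, 2007.

\bibitem{BDPRR}
J.~Berstel, C.~De~Felice, D.~Perrin, C.~Reutenauer, and G.~Rindone.
Bifix codes and Sturmian words.
\emph{Journal of Algebra}, 369:146--202, 2012.

\bibitem{BGKPV}
V.~Berth\'e, H.~Goulet-Ouellet, T.~Karimov, D.~Perrin, and M.~Vahanwala.
Preservation theorems for transducer outputs.
arXiv:2606.30013, 2026.

\bibitem{BKV}
V.~Berth\'e, T.~Karimov, and M.~Vahanwala.
Automata on $S$-adic words.
arXiv:2506.17460, 2025.

\bibitem{DKB}
J.-Ch. Delvenne, P.~K\r{u}rka, and V.~D. Blondel.
Decidability and universality in symbolic dynamical systems.
\emph{Fundamenta Informaticae}, 74(4):463--490, 2006. arXiv:cs/0404021.

\bibitem{Dev}
R.~Devaney.
\emph{An Introduction to Chaotic Dynamical Systems}.
Addison-Wesley, 1989.

\bibitem{KST}
J.~Kari, V.~Salo, and I.~T\"orm\"a.
Trace complexity of chaotic reversible cellular automata.
arXiv:1404.4519, 2014.

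\bibitem{Kur}
P.~K\r{u}rka.
\emph{Topological and Symbolic Dynamics}.
Cours Sp\'ecialis\'es 11, Soci\'et\'e Math\'ematique de France.

\bibitem{LB}
F.~Lehr and F.~Bruse.
Finite convergence of the modal $\mu$-calculus on almost-periodic words.
arXiv:2607.08181, 2026.

\bibitem{LM}
D.~Lind and B.~Marcus.
\emph{An Introduction to Symbolic Dynamics and Coding}.
Cambridge University Press, 1995.

\bibitem{MSU}
An.~Muchnik, A.~Semenov, and M.~Ushakov.
Almost periodic sequences.
\emph{Theoretical Computer Science}, 304:1--33, 2003.

\bibitem{Pri}
Yu.~L. Pritykin.
Almost periodicity, finite automata mappings, and related effectiveness issues.
\emph{Russian Mathematics}, 54(1):59--69, 2010. arXiv:cs/0607009.

\bibitem{Salo}
V.~Salo.
Decidability and universality of quasiminimal subshifts.
\emph{Journal of Computer and System Sciences}, 89:288--314, 2017.

\bibitem{Sem}
A.~L. Semenov.
Logical theories of one-place functions on the set of natural numbers.
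\emph{Mathematics of the USSR-Izvestiya}, 22:587--618, 1984.

\end{thebibliography}

\end{document}
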